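\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\partial\mathbb D}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Har}{\operatorname{Har}}
\newcommand{\Int}{\operatorname{Int}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Nevanlinna interpolation: a short proof]
{Interpolation in the Nevanlinna and Smirnov classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the characterization, due to Hartmann,
Massaneda, Nicolau and Thomas, of free interpolating sequences for the
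Nevanlinna and Smirnov classes. An explicit series solves the interpolation
problem. Conversely, the harmonic majorant is obtained from a single function
taking the values $0$ and $1$ on the sequence, by means of a partition lemma of
Mills. The dual condition follows by separating two convex sets in finite
dimension. No interpolation theorem for bounded functions and no decomposition
of the disc is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Free interpolation and harmonic majorants}
Consider a sequence $\Lambda$ of distinct points of the unit disc $\D$ and a
space $X$ of holomorphic functions on $\D$. One would like to know when the
values of these functions on $\Lambda$ can be prescribed subject only to a
restriction on their size. Write
$X|\Lambda=\{(f(\la))_{\la\in\Lambda}:f\in X\}$.

\begin{definition*}
The sequence $\Lambda$ is \emph{free interpolating} for $X$, in symbols
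$\Lambda\in\Int X$, when $\ell^\infty\cdot(X|\Lambda)\subset X|\Lambda$.
\end{definition*}

Here $X$ will be one of two spaces. Let $\sigma$ be normalized arc length on
$\T$. The \emph{Nevanlinna class} $N$ consists of the holomorphic $f$ for which
the means $\int_{\T}\log^+|f(r\zeta)|\,d\sigma(\zeta)$ stay bounded as
$r\to1$. The \emph{Smirnov class} $N^+$ consists of those $f\in N$ for which
these means tend to $\int_{\T}\log^+|f|\,d\sigma$.

Interpolation with a target space fixed in advance was studied by Naftalevi\v c
\cite{Na56} for $N$ and by Yanagihara \cite{Ya74} for $N^+$. The free problem was
solved by Hartmann, Massaneda, Nicolau and Thomas \cite{HMNT}. As in that
paper, we assume that $\sum_\la(1-|\la|)<\infty$; nothing is lost by this (see
the end of Section~\ref{prelim}). Put
\[
b_\la(z)=\frac{|\la|}{\la}\,\frac{\la-z}{1-\bar\la z},\qquad
B_E=\prod_{\la\in E}b_\la\quad(E\subset\Lambda),\qquad
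B_\la=B_{\Lambda\setminus\{\la\}},
\]
with $b_0(z)=z$. Let $\varphi_\Lambda(\la)=\log|B_\la(\la)|^{-1}$ for
$\la\in\Lambda$, and $\varphi_\Lambda=0$ on $\D\setminus\Lambda$.

We write $\Har_+(\D)$ for the cone of nonnegative harmonic functions. By
Herglotz's theorem these are the Poisson integrals
\[
P[\nu](z)=\int_{\T}P_z(\zeta)\,d\nu(\zeta),\qquad
P_z(\zeta)=\frac{1-|z|^2}{|\zeta-z|^2},
\]
of finite positive measures $\nu$. Those of the form $P[w]:=P[w\,d\sigma]$, with
$0\le w\in L^1(\T)$, are called \emph{quasi-bounded}.

Our purpose is to give a short proof of the next two results, which are
Theorems 1.2 and 1.3 of \cite{HMNT}.

\begin{theorem}\label{thmN}
The following conditions on $\Lambda$ are equivalent.
\begin{itemize}
\item[(a)] $\Lambda\in\Int N$.
\item[(b)] $N|\Lambda=l_N$, where $l_N$ is the space of sequences $(a_\la)_\la$
such that $\log^+|a_\la|\le h(\la)$ on $\Lambda$ for some $h\in\Har_+(\D)$.
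\item[(c)] $\varphi_\Lambda\le h$ for some $h\in\Har_+(\D)$.
\item[(d)] For some $C>0$ and all nonnegative sequences $(c_\la)_\la$,
\[
\sum_{\la\in\Lambda}c_\la\varphi_\Lambda(\la)\le
C\sup_{\zeta\in\T}\sum_{\la\in\Lambda}c_\la P_\la(\zeta).
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thmS}
The following conditions on $\Lambda$ are equivalent.
\begin{itemize}
\item[(a)] $\Lambda\in\Int N^+$.
\item[(b)] $N^+|\Lambda=l_{N^+}$, where $l_{N^+}$ is defined like $l_N$, with $h$
required to be quasi-bounded.
\item[(c)] $\varphi_\Lambda\le h$ for some quasi-bounded $h\in\Har_+(\D)$.
\end{itemize}
\end{theorem}

The argument shows in addition that one idempotent decides the matter for both
classes.

\begin{proposition}\label{onetest}
Every Blaschke sequence has a partition $\Lambda=\Lambda_0\cup\Lambda_1$ with the
following property. For $X=N$ or $X=N^+$, one has $\Lambda\in\Int X$ if and only
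if some $f\in X$ equals $0$ on $\Lambda_0$ and $1$ on $\Lambda_1$.
\end{proposition}

\subsection{Comparison with earlier proofs}
The proof in \cite{HMNT}, parts of which first appeared in \cite{HMN02}, has
three substantial steps. The later accounts known to us either quote the result
\cite{HMN16,MT19} or return to the same construction \cite{MT13}. We simplify
each of the three steps.

The sufficiency of (c) is deduced in \cite{HMNT} from a refinement of Carleson's
interpolation theorem due to Garnett \cite{Gar77}. The data are divided by a
suitable function, whose main factor is $e^g$ with $\Re g=h$, and are then
interpolated in $H^\infty$. We keep the factor $e^g$, but observe that a bounded
solution is more than is needed. The classical Lagrange-type series used for
interpolation in $H^1$ (see Kabaila \cite{Ka63} and \cite[Chapter 9]{Du70}) is
enough, and for the normalized data its convergence requires only the Blaschke
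condition.

For the necessity of (c), the sequence is split in \cite{HMNT} along four
families of Whitney squares. An extremal point is chosen in each square,
estimates are moved within the square by Harnack's inequality, and distant zeros
are controlled by an estimate from \cite{NPT}. We replace all of this by a
combinatorial lemma of Mills, which exploits the symmetry
$|b_\la(\mu)|=|b_\mu(\la)|$. The lemma is known from the factorization of
interpolating Blaschke products \cite[Chapter X, Section 1]{Gar81}, and we
include its short proof. The closest earlier argument is that of Hartmann
\cite{Har10} (see also \cite{Am11}), who proved the analogue of
Proposition~\ref{onetest} for $H^\infty$ and \emph{separated} sequences, using a
factorization theorem of Hoffman. The device of testing both $f$ and $1-f$ is
found there. Mills' partition requires no separation. This is essential here,
because separated Blaschke sequences always belong to $\Int N^+$ \cite{HMNT}.

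Finally, (d) is obtained in \cite{HMNT} from the Minkowski--Farkas lemma, after
both the disc and the circle have been discretized. Our argument rests on the
same idea of convex duality, but dispenses with both discretizations.

Section~\ref{prelim} states the two textbook facts on holomorphic functions that
we use. Section~\ref{suff} proves (c)$\Rightarrow$(b)$\Rightarrow$(a) and
Section~\ref{nec} proves (a)$\Rightarrow$(c), for both classes at once.
Condition (d) is the subject of Section~\ref{dual}.

\section{Preliminaries}\label{prelim}

From now on $X$ is $N$ or $N^+$. Let $\mathcal H_X$ be $\Har_+(\D)$ in the first
case, and the set of its quasi-bounded elements in the second. In both cases
$\mathcal H_X$ is a convex cone containing the positive constants. The following
facts can be found in \cite[Chapter II, Sections 2 and 5]{Gar81}.

\begin{itemize}
\item[(F1)] A holomorphic function $f$ on $\D$ belongs to $X$ if and only if
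$|f|\le e^h$ for some $h\in\mathcal H_X$.
\item[(F2)] If $f\not\equiv0$ is holomorphic on $\D$ and vanishes on a set $E$,
and if $|f|\le e^h$ with $h$ harmonic, then $E$ is a Blaschke sequence and
$|f|\le e^h|B_E|$.
\end{itemize}
Fact (F2) is usually stated for $h=0$. The general case is that statement
applied to $fe^{-g}$, where $g$ is holomorphic and $\Re g=h$.

\begin{remark*}
For a non-Blaschke sequence all the conditions in the two theorems fail. Indeed,
(a) and (b) each provide an $f\in X$ equal to $1$ at one point of $\Lambda$ and to
$0$ at the others, which (F1) and (F2) forbid. Also
$\prod_{\mu\ne\la}|b_\mu(\la)|=0$, so that $\varphi_\Lambda=+\infty$ on $\Lambda$,
which rules out (c) and (d).
\end{remark*}

\section{From a majorant to an interpolating function}\label{suff}

\begin{proof}[Proof of {\rm(c)$\Rightarrow$(b)} in Theorems \ref{thmN} and
\ref{thmS}]
The inclusion $X|\Lambda\subset l_X$ follows from (F1). Let $(a_\la)_\la\in l_X$.
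Adding a majorant of $\log^+|a_\la|$ to a majorant of $\varphi_\Lambda$, we get
$h\in\mathcal H_X$ with
\begin{equation}\label{data}
\frac{|a_\la|}{|B_\la(\la)|}\le e^{h(\la)},\qquad\la\in\Lambda.
\end{equation}
Take $g$ holomorphic with $\Re g=h$, and set
\begin{equation}\label{series}
f(z)=\sum_{\la\in\Lambda}a_\la\,\frac{B_\la(z)}{B_\la(\la)}\,
e^{g(z)-g(\la)}\,k_\la(z),
\qquad k_\la(z)=\Bigl(\frac{1-|\la|^2}{1-\bar\la z}\Bigr)^2.
\end{equation}
By \eqref{data}, the term of index $\la$ has modulus at most
$e^{h(z)}|k_\la(z)|$. Since $|k_\la(z)|\le(1-|\la|^2)^2/(1-|z|)^2$, the series
converges uniformly on compact sets, and $f$ is holomorphic. That term equals
$a_\la$ at $\la$ and vanishes at the other points of $\Lambda$, so
$f(\la)=a_\la$.

It remains to see that $f\in X$. On the circle $|k_\la|=(1-|\la|^2)P_\la$, so the
function $w=\sum_\la|k_\la|$ on $\T$ satisfies
\[
\int_{\T}w\,d\sigma=\sum_{\la\in\Lambda}(1-|\la|^2)<\infty.
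\]
Each $k_\la$ is the Poisson integral of its boundary values, whence
$\sum_\la|k_\la(z)|\le P[w](z)$ in $\D$. Therefore
$|f|\le e^hP[w]\le e^{h+P[w]}$. As $h+P[w]\in\mathcal H_X$, (F1) gives $f\in X$.
\end{proof}

The implication (b)$\Rightarrow$(a) is immediate: $l_X$ is stable under
multiplication by any $\omega\in\ell^\infty$, because
$\log^+|\omega_\la a_\la|\le\log^+\|\omega\|_\infty+\log^+|a_\la|$.

\section{From an interpolating function to a majorant}\label{nec}

We split $\Lambda$ in two so that, at each point $\la$, at least half of
$\varphi_\Lambda(\la)$ comes from the part not containing $\la$. This is Mills'
lemma in the case we need, and the proof is the standard maximum cut argument.

\begin{lemma}\label{mills}
Every Blaschke sequence has a partition $\Lambda=\Lambda_0\cup\Lambda_1$ such that
\[
\varphi_\Lambda\le2\log|B_{\Lambda_0}|^{-1}\ \text{ on }\Lambda_1,
\qquad
\varphi_\Lambda\le2\log|B_{\Lambda_1}|^{-1}\ \text{ on }\Lambda_0.
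\]
\end{lemma}

\begin{proof}
For $\la,\mu\in\Lambda$ let $G(\la,\mu)=\log|b_\mu(\la)|^{-1}$ if $\mu\ne\la$, and
$G(\la,\la)=0$. The matrix $G$ is symmetric and nonnegative, and
$\sum_\mu G(\la,\mu)=\varphi_\Lambda(\la)<\infty$.

Let $F_1\subset F_2\subset\cdots$ be finite sets with union $\Lambda$. Choose
signs $\eps_n:F_n\to\{-1,1\}$ minimizing
$\sum_{\la,\mu\in F_n}\eps_n(\la)\eps_n(\mu)G(\la,\mu)$. Reversing the sign at one
point $\la\in F_n$ adds $-4S_n(\la)$ to this sum, where
\[
S_n(\la)=\sum_{\mu\in F_n}\eps_n(\la)\eps_n(\mu)G(\la,\mu).
\]
Hence $S_n(\la)\le0$. By a diagonal argument, a subsequence of $(\eps_n)_n$
converges pointwise to some $\eps:\Lambda\to\{-1,1\}$. The rows of $G$ are
summable, so dominated convergence gives
\[
\sum_{\mu\in\Lambda}\eps(\la)\eps(\mu)G(\la,\mu)\le0,\qquad\la\in\Lambda.
\]
Consequently
\[
\varphi_\Lambda(\la)\le
\sum_{\mu\in\Lambda}\bigl(1-\eps(\la)\eps(\mu)\bigr)G(\la,\mu)
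=2\sum_{\mu:\,\eps(\mu)\ne\eps(\la)}G(\la,\mu).
\]
Take $\Lambda_0=\{\eps=-1\}$ and $\Lambda_1=\{\eps=1\}$.
\end{proof}

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(c)} in Theorems \ref{thmN} and
\ref{thmS}]
Let $\Lambda_0,\Lambda_1$ be as in the lemma. Since $1\in X$, condition (a) gives
$f\in X$ with $f=0$ on $\Lambda_0$ and $f=1$ on $\Lambda_1$. Adding $\log2$ to the
majorant in (F1), we find $h\in\mathcal H_X$ with $1+|f|\le e^h$. By (F2),
\[
|f|\le e^h|B_{\Lambda_0}|,\qquad|1-f|\le e^h|B_{\Lambda_1}|.
\]
The first inequality gives $\log|B_{\Lambda_0}|^{-1}\le h$ on $\Lambda_1$, and the
second gives $\log|B_{\Lambda_1}|^{-1}\le h$ on $\Lambda_0$. By the lemma,
$\varphi_\Lambda\le2h$.
\end{proof}

Condition (a) was used only to produce the function $f$. Since (c) implies (a),
this also proves Proposition~\ref{onetest}. The proof of Theorem~\ref{thmS} is now
complete.

\section{Harmonic majorants and the dual condition}\label{dual}

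The remaining equivalence (c)$\Leftrightarrow$(d) of Theorem~\ref{thmN} is the case
$E=\Lambda$, $\varphi=\varphi_\Lambda|\Lambda$ of the following form of
\cite[Theorem 1.4]{HMNT}.

\begin{proposition}
Let $E\subset\D$, $\varphi:E\to[0,\infty)$ and $C>0$. There is $h\in\Har_+(\D)$
with $h(0)\le C$ and $h\ge\varphi$ on $E$ if and only if
\begin{equation}\label{dualineq}
\sum_{z\in E}c_z\varphi(z)\le C\sup_{\zeta\in\T}\sum_{z\in E}c_zP_z(\zeta)
\end{equation}
for every nonnegative family $(c_z)_{z\in E}$ with finite or countable support.
\end{proposition}

\begin{proof}
If $h=P[\nu]$ is such a majorant, then $\nu(\T)=h(0)\le C$, and \eqref{dualineq}
follows from
\[
\sum_zc_z\varphi(z)\le\sum_zc_zh(z)=\int_{\T}\sum_zc_zP_z(\zeta)\,d\nu(\zeta).
\]

Conversely, assume \eqref{dualineq}. The set
$\mathcal K=\{h\in\Har_+(\D):h(0)\le C\}$ is convex. It is closed and locally
bounded, hence compact for uniform convergence on compact sets. By the finite
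intersection property, it suffices to find, for each finite $F\subset E$, some
$h\in\mathcal K$ with $h\ge\varphi$ on $F$.

Suppose that there is none. Then in $\R^F$ the compact convex set $\mathcal K|F$
is disjoint from the closed convex set
$Q=\{x:x_z\ge\varphi(z)\text{ for all }z\in F\}$. A hyperplane separates them
strictly, so for some $c\in\R^F$,
\[
\max_{h\in\mathcal K}\sum_{z\in F}c_zh(z)<\inf_{x\in Q}\sum_{z\in F}c_zx_z.
\]
The infimum is not $-\infty$, so all the $c_z$ are nonnegative and it equals
$\sum_{z\in F}c_z\varphi(z)$. But $\mathcal K$ contains the function
$z\mapsto CP_z(\zeta)$ for every $\zeta\in\T$. Thus
\[
C\sup_{\zeta\in\T}\sum_{z\in F}c_zP_z(\zeta)<\sum_{z\in F}c_z\varphi(z),
\]
contrary to \eqref{dualineq}.
\end{proof}

\end{document}
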